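\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acr}{A_{\mathrm{cris}}}
\newcommand{\lc}{\text{\rm log-crys}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Log-crystalline and Galois cohomology: the exact torsion]{The exact torsion in the comparison of log-crystalline and Galois cohomology in the log-smooth case}
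\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be log-smooth of relative dimension $d$ over a complete discrete valuation ring of mixed characteristic with perfect residue field, and let $m$ be the largest multiplicity in its special fibre. For small affine $X$ we show that the log-crystalline cohomology modulo $p^n$ of any quasi-coherent crystal agrees with the Galois cohomology of its value on a Fontaine ring up to $t^d[\underline{\pi}]^{1-1/m}$-torsion. No almost zero error remains, and the bound is optimal for every $X$ and $n$. We also find the exact annihilator for constant coefficients. For flat crystals we prove the bound on arbitrary $X$, together with a canonical inverse.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
This article measures the difference between log-crystalline cohomology and the Galois cohomology of Fontaine rings. Fix a complete discrete valuation ring $K^+$ of mixed characteristic $(0,p)$, with uniformizer $\pi$, fraction field $K$ and perfect residue field $k$. Let $\Spec(R)$ be a small log-smooth $K^+$-scheme of relative dimension $d$. In Faltings' approach to $p$-adic Hodge theory \cite{Fa} the two cohomologies are linked by a morphism
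\[ \alpha: B^+_{\log}\otimes_{\Sigma}\omega^\bullet_{\cR_n/\Sigma_n}\to C^\bullet(\Delta,A^+_{\log}/p^n). \]
Here $\Sigma$ is the usual divided power thickening of $K^+/p$, the ring $\cR_n$ is a lift of $R/p$ to $\Sigma_n=\Sigma/p^n$, and $\Delta$ is the geometric fundamental group. The rings $B^+_{\log}$ and $A^+_{\log}$ are the Fontaine rings of $\bar K^+$ and of the universal covering. In the case of semi-stable reduction, Lodh \cite[Thm.~0.1]{Lo} proved that $\alpha$ is an almost quasi-isomorphism up to $t^dx$-torsion, where $t$ is Fontaine's element and one may take $x=[\underline\pi]$.

We show that in this case the annihilator of the cohomology of the cone of $\alpha$ is \emph{equal} to the ideal $(t^d)$. So the factor $x$ and the word ``almost'' can both be removed, and nothing more can. We obtain this from a theorem valid for all log-smooth schemes, with or without horizontal boundary, and for all quasi-coherent crystals. In that generality a fractional power of $[\underline\pi]$ is needed, and it is governed by the multiplicities of the special fibre.

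Let us situate this among earlier results. Acyclicity theorems up to powers of $t$ are also due to Andreatta--Brinon \cite{AB} and Andreatta--Iovita \cite{AI}. Bhatt--Morrow--Scholze \cite{BMS} recovered crystalline cohomology from pro-\'etale cohomology by means of the functor $L\eta$. This was extended to the semi-stable case by \v{C}esnavi\v{c}ius--Koshikawa \cite{CK}, and to saturated log-smooth morphisms by Diao--Yao \cite{DY}. For constant coefficients and reduced special fibre, an upper bound $t^d$ is implicit in these works. Breuil--Kisin--Fargues and prismatic coefficients are treated in \cite{MT,Ts,DDY}. What we add is the exact annihilators, the case of non-reduced special fibres, and crystals modulo $p^n$ which need neither lift nor carry a Frobenius. We borrow several ideas. The decomposition into weights is due to Faltings. The formula $\gamma=\exp(t\nabla)$, the use of $\eta$, and the use of modules without almost zero elements come from \cite{BMS,CK}. The proof of Lemma \ref{cd} follows \cite[Thm.~4.9]{Sc2}.

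\subsection*{Overview}
\subsubsection*{\S 1:} We describe the Fontaine rings of a small log-smooth algebra $R$. For a quasi-coherent crystal $\sE$ on $(R/p|\Sigma_n)_{\lc}$ we define
\[ \alpha: B^+_{\log}\otimes_\Sigma\sE(\cR_n)\otimes\omega^\bullet_{\cR_n/\Sigma_n}\to C^\bullet(\Delta,\sE(A^+_{\log}/p^n)), \]
and we denote its cone by $Z(\sE)$.

\subsubsection*{\S 2:} We record the form of almost purity that we need, and a lemma which turns almost statements into exact ones.

\subsubsection*{\S 3:} We prove the main result (Theorems \ref{upper}, \ref{sharp} and \ref{constant}). Put $x(m):=[\underline\pi^{1-1/m}]$, so that $x(1)=1$.

\begin{thm}\label{main}
Let $R$ be a small log-smooth $K^+$-algebra of relative dimension $d$ with non-empty special fibre. Let $m$ be the largest multiplicity of a component of the special fibre, and let $n\geq1$.
\begin{enumerate}[(i)]
\item For every quasi-coherent crystal $\sE$ and every $i\geq-1$, the module $H^i(Z(\sE))$ is killed by $t^{\min(i+1,d)}x(m)$.
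\item There is a crystal $\sE$ of rank one such that, for all $-1\leq i\leq d$, this element generates the annihilator of $H^i(Z(\sE))$ in $B^+_{\log}/p^n$. If $p\nmid m$, then one can take $\sE=\sO$.
\item Let $d\geq1$, and let $m_r$ be the maximum of $\mu/\gcd(\mu,p^r)$ over the multiplicities $\mu$ of the special fibre. The annihilator of $H^\ast(Z(\sO))$ in $B^+_{\log}/p^n$ is
\[ \bigcap_{r=0}^n\bigl(p^rt,\ t^dx(m_r)\bigr). \]
\end{enumerate}
\end{thm}

In particular $t^d[\underline\pi]$ works for every $R$. For $\sE=\sO$ and $d\geq 1$, a power of $t$ independent of $n$ suffices if and only if all multiplicities are powers of $p$ (Corollary \ref{criterion}).

\subsubsection*{\S 4:} We show that a single factor $t$ kills the higher Galois cohomology of the terms of the $p$-adic de Rham resolution of $A^+_{\log}$ (Theorem \ref{acyclic}). The corresponding bounds in \cite[Thm.~3.2]{Lo} and \cite[Thm.~3.39]{AI} involve $t^d$ and $t^{2d}$. This lets us drop smallness without changing the constant, provided that the crystal is flat (Theorem \ref{global}). We write $R\Gamma(\mathscr X,-)$ for Faltings' cohomology, obtained by glueing Galois cohomology over $X$.

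\begin{thm}\label{mainglobal}
Let $X$ be a fine saturated log-smooth $K^+$-scheme of finite type and relative dimension $d$, whose special fibre has multiplicities at most $m$. Let $X_1=X\otimes\F_p$, and let $\sE$ be a flat quasi-coherent crystal on $(X_1|\Sigma_n)_{\lc}$. For the morphism
\[ \alpha:R\Gamma_{\lc}(X_1|\Sigma_n,B^+_{\log}\otimes_\Sigma\sE)\to R\Gamma(\mathscr X,\sE(A^+_{\log}/p^n)) \]
there is a canonical morphism $\beta$ in the opposite direction such that $\alpha\beta$ and $\beta\alpha$ are multiplication by $t^dx(m)$. For $i\geq-1$ the $i$th cohomology of the cone of $\alpha$ is killed by $t^{\min(i+1,d)}x(m)$.
\end{thm}

\subsection*{Remarks on notation}
\begin{itemize}
\item A subscript $n$ on a ring means reduction modulo $p^n$. We write $H[b]$ for the kernel of $b$ on a module $H$. Angled brackets denote divided power (DP) variables.
\item Monoids are written additively, and $z^a$ is the monomial attached to $a$.
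\item $\Kos(H;f)$ is the Koszul complex, in degrees $0,\dots,r$, of commuting endomorphisms $f=(f_1,\dots,f_r)$ of $H$. Each $f_j$ is null-homotopic on it.
\item $C^\bullet$ denotes continuous cochains. The numbering of \cite{Lo} is that of the arXiv version.
\end{itemize}

\section{Fontaine rings of log-smooth algebras}
In this section we write the rings and the morphism $\alpha$ in coordinates.

\subsection{Charts and coverings}
\subsubsection{}\label{small}
Let $P$ be a fine saturated monoid with group $G$. Let $\rho\in P$ be a non-invertible element such that $G/\Z\rho$ has rank $d$ and no $p$-torsion. Put $O:=K^+[P]/(z^\rho-\pi)$. We call $R$ \emph{small} if it is an \'etale algebra over such an $O$, or the henselization of one along $p$. We give it the log-structure defined by $P$. By \cite[3.5]{Ka1}, the special fibre of a fine saturated log-smooth $K^+$-scheme is covered by small \'etale neighbourhoods. The small algebras of \cite{Lo} are special cases.

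The monoid $P$ is cut out in $G$ by inequalities $v\geq0$, where $v:G\to\Z$ runs over the surjective linear forms attached to its facets. Call $v$ \emph{vertical} if $v(\rho)>0$. The vertical forms correspond to the components of the special fibre of $O$, the multiplicity being $v(\rho)$. We say that $v$ \emph{occurs} in $R$ if its component meets the image of $\Spec(R)$. Near a point of the special fibre we may invert in $P$ the elements which do not vanish at that point. After this, all vertical forms occur.

\subsubsection{}\label{monoids}
Fix a decomposition $G=G'\oplus\Z^d$, where $G'/\Z\rho$ is the torsion subgroup of $G/\Z\rho$. Put
\[ G_\infty:=\bigl((\Q\oplus G')/(1,-\rho)\bigr)\oplus\Q^d. \]
This group contains $G$ and is uniquely $p$-divisible. We write $s\rho$ for the image of $s\in\Q$, and $(a_1,\dots,a_d)$ for the component of $a\in G_\infty$ in $\Q^d$. Let $P_\infty\subset G_\infty$ be defined by the inequalities $v\geq0$. For $\chi\in(\Q\cap[0,1))^d$ let $P_\chi\subset P_\infty$ consist of the $a$ with $a_j\in\chi_j+\Z$ for all $j$. Set
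\[ \delta(a):=\min_{v\text{ vertical}}v(a)/v(\rho). \]
For $a\in P_\infty$ we have $a-s\rho\in P_\infty$ if and only if $s\leq\delta(a)$.

Let $D$ be a ring with a multiplicative family of elements $(\varpi^s)_{s\in\Q_+}$. Define
\[ D\{P_\infty\}:=D\otimes_{\Z[\Q_+]}\Z[P_\infty]=\bigoplus_\chi D\{P_\chi\},\qquad D\{P\}:=D\otimes_{\Z[\N]}\Z[P]. \]
The first is free over $D$ on the $z^a$ with $\delta(a)=0$. The second is free on the $z^a$ with $a\in P$ and $\delta(a)<1$. Each class of $G/\Z\rho$ which meets $P$ gives exactly one basis element of $D\{P\}$ and one of $D\{P_0\}$. In these bases the natural map is diagonal:
\begin{equation}\label{diag}
\iota:D\{P\}\to D\{P_0\},\qquad z^a\mapsto\varpi^{\delta(a)}z^{a-\delta(a)\rho}.
\end{equation}

\subsubsection{}
Fix compatible powers $\pi^s\in\bar K$ for $s\in\Q$, and an isomorphism $s\mapsto\zeta^s$ of $\Q/\Z$ with the roots of unity of $\bar K$. Let $Y:=\Spec(R[1/P]\otimes_K\bar K)$ be the locus in the geometric generic fibre where the log-structure is trivial. Put
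\[ R_\infty:=R\otimes_O\bar K^+\{P_\infty\}. \]
The group $\Gamma:=\hat\Z^d$ acts on it by $\gamma_j(z^a)=\zeta^{a_j}z^a$, and $R_\infty[1/P]$ defines a $\Gamma$-torsor over $Y$. The ring $\bar K^+\{P_\infty\}$ is integral over $O$, and it is normal because it is cut out by monomial valuations. Hence $R_\infty$ is the normalization of $R$ in this torsor. Since $P_\infty$ is uniquely $p$-divisible, the $p$-adic completion of $R_\infty$ is perfectoid.

Choose finitely many geometric points of $Y$, at least one on each component, and let $\Delta$ be the fundamental groupoid on these points. At each point let $\bar R$ be the normalization of $R$ in the universal covering. Up to homotopy, $C^\bullet(\Delta,-)$ is the sum over the components of $Y$ of the cochain complexes of their fundamental groups. For connected $Y$ and one point we are in the situation of \cite{Lo}. Lifting the points to the torsor gives compatible maps $\Delta\to\Gamma$ and $R_\infty\to\bar R$.

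\subsection{The rings $A^+$ and $M^+$}
\subsubsection{}\label{constants}
For $S=\bar K^+,R_\infty$ or $\bar R$, let $S^\flat$ be the projective limit of $S/p$ along the Frobenius. Put $\Ainf(S):=W(S^\flat)$, and let $\Acr(S)$ be its usual completed DP-hull. We omit $S$ when $S=\bar K^+$. Put
\[ \varpi^s:=[(\pi^s,\pi^{s/p},\dots)],\quad q^s:=[(\zeta^s,\zeta^{s/p},\dots)],\quad t:=\log q,\quad\nu:=q^{1/p}-1,\quad\xi:=\frac{q-1}{\nu}. \]
Thus $x(m)=\varpi^{1-1/m}$. The sequence $(p,\xi)$ is regular on $\Ainf(S)$, with quotient $S/p$.

We have $t^{p-1}\in p\Acr$, and the elements $t^{r-1}/r!$ for $r\geq2$ lie in the DP-ideal of $\Acr$ and tend to zero (see \cite[Prop.~1.2]{Lo} and its proof). Therefore
\begin{equation}\label{exp}
\exp(ty)-1=ty\,g(y),\qquad\text{with $g$ a unit of $(\Acr/p^n)[y]$.}
\end{equation}
In particular $q-1$ is a unit multiple of $t$. If $s\notin\Z$, then $q^s-1$ is a unit or a unit multiple of some $q^{1/p^r}-1$ with $r\geq1$. So it divides $\nu$, and
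\begin{equation}\label{divides}
t\in(q^s-1)\,\xi\Acr\qquad(s\notin\Z).
\end{equation}

\subsubsection{}
Let $e$ be the absolute ramification index of $K$. Give $\Sigma_n:=W_n(k)[u]\langle u^e\rangle$ the log-structure defined by $u$. Put $\Theta_n:=\Sigma_n[P]/(z^\rho-u)$, and let $\cR_n$ be the \'etale $\Theta_n$-algebra lifting $R/p$. The module $\omega^1_{\cR_n/\Sigma_n}$ has a basis dual to the derivations $\partial_j:z^a\mapsto a_jz^a$.

Give $R_\infty$ and $\bar R$ the log-structure defined by $P[1/p]\subset P_\infty$, and give $\bar K^+$ the one defined by $\N[1/p]$. The log-structure of $R$ is a subsheaf of its structure sheaf \cite[11.6]{Ka2}. By normality, that of $\bar R$ consists of the functions $f$ such that locally some $f^{p^r}$ comes from it, up to a unit. So it does not depend on the chart, and it is the one used in \cite{Lo}. By \cite[Thm.~1.1]{Lo} the sites $(S/p|\Sigma_n)_{\lc}$ and, for $S=R_\infty,\bar R$, the sites $(S/p|\cR_n)_{\lc}$ have final objects. Let $A_n^+(S)$ and $M_n^+(S)$ be their rings. We write
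\[ B_n:=A^+_n(\bar K^+)=B^+_{\log}/p^n,\qquad A^+_n:=A_n^+(\bar R)=A^+_{\log}/p^n,\qquad M_n^+:=M_n^+(\bar R), \]
and drop the index $n$ for the projective limits.

Let $\kappa:G\to\Z_{(p)}$ be the homomorphism with $\kappa(\rho)=1$ and $\kappa(\Z^d)=0$. For $a\in P_\infty$ put $\underline z^a:=(z^a,z^{a/p},\dots)\in R_\infty^\flat$.

\begin{lemma}\label{rings}
\begin{enumerate}[(i)]
\item $A_n^+(S)=(\Acr(S)/p^n)\langle w-1\rangle=\Ainf(S)\otimes_{\Ainf}B_n$, with $u=w\varpi$.
\item $M_n^+(S)=A_n^+(S)\langle V_1-1,\dots,V_d-1\rangle$, and $z^a\in\cR_n$ maps to $w^{\kappa(a)}[\underline z^a]\prod_jV_j^{a_j}$.
\item Let $\sigma:\cR_n\to A_n^+(S)$ be obtained by setting $V_j=1$, and let $\Theta_n\to B_n\{P_\infty\}$ send $z^a$ to $w^{\kappa(a)}z^a$. Then $\sigma$ and $z^a\mapsto[\underline z^a]$ induce an isomorphism $\cR_n\otimes_{\Theta_n}B_n\{P_\infty\}\cong A_n^+(R_\infty)$.
\end{enumerate}
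\end{lemma}
\begin{proof}
Consider an affine logarithmic DP-thickening, killed by $p^n$, of an \'etale $S/p$-scheme, and let $I$ be its ideal. Its ring is an $\Acr(S)$-algebra in a unique way compatible with divided powers. The group $1+I$ is killed by $p^n$. So the chart $P[1/p]$ lifts uniquely to the thickening, by taking $p^n$th powers of lifts of $a/p^n$, and the lift of $a$ maps to $[\underline z^a]$.

A morphism to $\Spec(\cR_n)$ extending the given one amounts to a second lift of the chart $P$, that is, to a homomorphism $G\to1+I$. Now $G\otimes\Z_{(p)}$ is free on $\rho$ and the standard basis of $\Z^d$. So such a homomorphism is a tuple $(w,V_1,\dots,V_d)$ in $1+I$. Likewise a morphism to $\Spec(\Sigma_n)$ is an element $w\in 1+I$. This gives (ii) and the first equality of (i). The second is flat base change for DP-hulls.

For (iii), let $D=\Ainf/(p^n,\xi^r)$. The ring $\Ainf(R_\infty)\otimes_{\Ainf} D$ is flat over $D$ and lifts $R_\infty/p$. Hence it is the \'etale $D\{P_\infty\}$-algebra lifting $R_\infty/p$. For large $r$ we may base change to $B_n$. The map in (iii) is then a map of \'etale $B_n\{P_\infty\}$-algebras which is an isomorphism modulo a nil ideal.
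\end{proof}

The formula in (iii) identifies $B_n\otimes_{\Sigma_n}\Theta_n$ with $B_n\{P\}$. So \eqref{diag} induces
\[ \iota:B_n\otimes_{\Sigma_n}\cR_n\to\tilde\cR_n:=\cR_n\otimes_{\Theta_n}B_n\{P_0\}. \]

\begin{lemma}\label{conductor}
If the multiplicities of the special fibre of $R$ are at most $m$, there is a $B_n\otimes\cR_n$-linear map $\iota'$ with $\iota\iota'=x(m)$ and $\iota'\iota=x(m)$. It commutes with the $\partial_j$ and is compatible with change of $n$.
\end{lemma}
\begin{proof}
Suppose first that $v(\rho)\leq m$ for all $v$. Then $\delta(a)\leq1-1/m$ in \eqref{diag}, so $x(m)\iota^{-1}$ is defined over $D=\Ainf$. It is linear and preserves the grading by $G/\Z\rho$, and we take its base change. In general $\Spec(\cR_n)$ is covered by localizations of $P$ of this kind (\ref{small}). The resulting maps glue, because $\iota$ is injective over $\Ainf$.
\end{proof}

\subsection{Crystals and the comparison morphism}
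\subsubsection{}\label{taylor}
By \cite[6.2]{Ka1}, a quasi-coherent crystal $\sE$ on $(R/p|\Sigma_n)_{\lc}$ is the same as an $\cR_n$-module $E$ with a quasi-nilpotent integrable connection. Let $\nabla_j$ be the action of $\partial_j$. The transition maps of $\sE$ are products of the Taylor series \cite[6.7]{Ka1}
\[ y^{\nabla_j}:=\sum_{r\geq0}(y-1)^{[r]}\,\nabla_j(\nabla_j-1)\cdots(\nabla_j-r+1). \]
For $y=q$ this series equals $\exp(t\nabla_j)$.

The value of $\sE$ on $A_n^+(S)$ is $\sE(A_n^+(S))=E\otimes_{\cR_n,\sigma}A_n^+(S)$, and it is a discrete Galois module. The Taylor isomorphism
\[ E\otimes_{\cR_n}M_n^+(S)\cong\sE(A_n^+(S))\langle V-1\rangle \]
sends $\varepsilon\in E$ to $V^\nabla\varepsilon:=\prod_jV_j^{\nabla_j}\varepsilon$. It carries the natural connection on the left to the one given by $\theta_j:=V_j\,\partial/\partial V_j$. By the Poincar\'e lemma, the de Rham complex of this connection is a resolution of $\sE(A_n^+(S))$.

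\subsubsection{}
Put $E_B:=B_n\otimes_{\Sigma_n}E$. As in \cite[Cor.~3.3]{Lo}, we define $\alpha$ in the derived category of $B_n$-modules by
\[ E_B\otimes\omega^\bullet\longrightarrow C^\bullet(\Delta,E\otimes M_n^+\otimes\omega^\bullet)\xleftarrow{\ \sim\ }C^\bullet(\Delta,\sE(A_n^+)). \]
Its cone is $Z(\sE)$. Using $(\Gamma,R_\infty)$ in place of $(\Delta,\bar R)$ gives a morphism $\alpha_\infty$ with cone $Z_\infty(\sE)$, and a morphism $Z_\infty(\sE)\to Z(\sE)$.

\section{Almost ring theory}
We work relative to the ideal $\fa\subset\Ainf$ generated by the $\varpi^s$, $s>0$. Since $q-1$ maps to zero in $W(\bar k)$, we have $t\in\fa B_n$.

\subsection{Almost purity}
The image $R'_\infty$ of $R_\infty$ in $\bar R$ is the ring of a connected component of $\Spec(R_\infty)$. By the logarithmic Abhyankar lemma \cite[Thm.~7.6]{Il}, every finite \'etale covering of $Y$ extends to a Kummer \'etale covering of the geometric generic fibre. Hence $\bar R[1/p]$ is a union of finite \'etale Galois $R'_\infty[1/p]$-algebras. The almost purity theorem (\cite{Fa}, \cite[Thm.~7.9]{Sc1}, and \cite[Thm.~5.41]{He} for rings which are not complete) now says that the completion of $\bar R$ is perfectoid, as we used above. It also says that $\bar R/p$ is a filtered inductive limit of almost Galois coverings of $R'_\infty/p$.

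\begin{prop}\label{purity}
Let $F$ be an $\Ainf(R_\infty)$-module, killed by a power of $(p,\xi)$, with a discrete semi-linear action of $\Gamma$. Then
\[ C^\bullet(\Gamma,F)\to C^\bullet(\Delta,F\otimes_{\Ainf(R_\infty)}\Ainf(\bar R)) \]
is an almost quasi-isomorphism. In particular, so is $Z_\infty(\sE)\to Z(\sE)$.
\end{prop}
\begin{proof}
We may treat the components of $Y$ separately, so assume that $\Delta$ is a group. Let $\Gamma'$ and $\Delta_0$ be the image and the kernel of $\Delta\to\Gamma$. The space of components of $\Spec(R_\infty)$ is $\Gamma/\Gamma'$. So $F$ is induced from its stalk $F'$, which is an $\Ainf(R'_\infty)$-module with an action of $\Gamma'$. By Shapiro's lemma and the Hochschild--Serre spectral sequence, it suffices to show that
\[ F'\to C^\bullet(\Delta_0,F'\otimes\Ainf(\bar R)) \]
is an almost quasi-isomorphism for every $\Ainf(R'_\infty)$-module $F'$ killed by a power of $(p,\xi)$.

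If $(p,\xi)$ kills $F'$, this is almost Galois descent (cf.\ \cite[Prop.~2.1]{Lo}). In that case, since $(p,\xi)$ is regular on both rings, we also see that
\[ \Tor_i^{\Ainf(R'_\infty)}(F',\Ainf(\bar R))=\Tor_i^{R'_\infty/p}(F',\bar R/p) \]
is almost zero for $i>0$. The general case follows by d\'evissage. For the last assertion take $F=\sE(A_n^+(R_\infty))$ and use Lemma \ref{rings} (i).
\end{proof}

\subsection{From almost to exact statements}
We say that a module has \emph{no almost zero elements} if none of its non-zero elements is killed by $\fa$. This property passes to submodules, extensions, direct sums and increasing unions. It holds for $(\bar K^+)^\flat/(y)$ for every $y$.

\begin{lemma}\label{exact}
Let $H\to H'$ be an almost isomorphism of $B_n$-modules, where $H$ has no almost zero elements. Then it is injective, and every $b\in\fa B_n$ which kills $H$ also kills $H'$.
\end{lemma}
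\begin{proof}
Injectivity is clear. If $h\in H'$, then $bh\in H$ and $\fa bh\subset bH=0$. So $bh=0$.
\end{proof}

\section{Geometric Galois cohomology modulo $p^n$}
In this section we compute $\alpha_\infty$ and deduce Theorem \ref{main}. Throughout, $R$ and $m$ are as in that theorem.

\subsection{Reduction to Koszul complexes}
\subsubsection{}\label{weights}
By Lemma \ref{rings} (iii) we have
\[ \sE(A_n^+(R_\infty))=\bigoplus_\chi F_\chi,\qquad F_\chi:=E\otimes_{\Theta_n}B_n\{P_\chi\}. \]
Extend $\nabla_j$ to a $B_n$-linear operator on $F_\chi$ by
\[ \nabla_j(\varepsilon\otimes z^a):=\bigl(\nabla_j\varepsilon+(a_j-\chi_j)\varepsilon\bigr)\otimes z^a. \]
We have $\gamma_j[\underline z^a]=q^{a_j}[\underline z^a]$. So the Taylor formula for the two lifts $\sigma$ and $\gamma_j\sigma$ shows that $\gamma_j$ acts on $F_\chi$ by $q^{\chi_j}\exp(t\nabla_j)$. Since $\Gamma$ fixes $\cR_n\to M_n^+(R_\infty)$, the element $\gamma_j$ multiplies $V_j$ by $q^{-1}$ and fixes the other $V_i$. Thus on $N_\chi:=F_\chi\langle V-1\rangle$ we have
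\[ \gamma_j=q^{\chi_j}\exp(t\psi_j),\qquad\psi_j:=\nabla_j-\theta_j, \]
where $\nabla_j$ acts on the coefficients.

\begin{lemma}\label{nonint}
If $\chi\neq0$, then $t$ is null-homotopic on $\Kos(F_\chi;\gamma-1)$ and on $\Kos(N_\chi;\gamma-1)$, by homotopies compatible with change of $n$.
\end{lemma}
\begin{proof}
Choose $j$ with $\chi_j\neq0$. By \eqref{divides} we have $t=(q^{\chi_j}-1)c$ with $c\in\xi B$, so $c$ is nilpotent in $B_n$. By \eqref{exp},
\[ \gamma_j-1=(q^{\chi_j}-1)\bigl(1+c\,q^{\chi_j}\psi_j\,g(\psi_j)\bigr), \]
and the second factor is a unit of $B_n[\psi_j]$. So $t$ is the product of $\gamma_j-1$ with an operator which commutes with $\Gamma$ and preserves $F_\chi$.
\end{proof}

Let $Z_0(\sE)$ be the cone of the map
\[ t^\bullet\iota:\Kos(E_B;\nabla)\to\Kos(F_0;t\nabla) \]
which is $t^i\iota$ in degree $i$.

\begin{prop}\label{model}
We have $Z_\infty(\sE)\cong Z_0(\sE)\oplus\bigoplus_{\chi\neq0}\Kos(F_\chi;\gamma-1)$ in the derived category.
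\end{prop}
\begin{proof}
For a discrete torsion $\Gamma$-module $N$ there is a functorial quasi-isomorphism $C^\bullet(\Gamma,N)\to\Kos(N;\gamma-1)$ which is the identity in degree $0$. So $\alpha_\infty$ is represented by
\[ \Kos(E_B;\nabla)\xrightarrow{\ V^\nabla\iota\ }\bigoplus_\chi\Kos(N_\chi;\theta,\gamma-1)\xleftarrow{\ \sim\ }\bigoplus_\chi\Kos(F_\chi;\gamma-1). \]
The first arrow lands in the summand $\chi=0$. On this summand $\gamma_j-1=t\psi_jg(\psi_j)$. Rescaling by the automorphisms $g(\psi_j)$, we obtain the diagram
\[ \Kos(E_B;\nabla)\to\Kos(N_0;\theta,t\psi)\xleftarrow{\ \sim\ }\Kos(F_0;t\nabla). \]
Write the middle complex with exterior variables $\mathbf e_j,\mathbf f_j$ and differential $\sum_j(\theta_j\mathbf e_j+t\psi_j\mathbf f_j)$. Map it to the right-hand complex by
\[ V_j\mapsto1,\qquad\mathbf e_j\mapsto t\mathbf f_j,\qquad\mathbf f_j\mapsto\mathbf f_j. \]
This is a map of complexes, because $\theta_j+\psi_j=\nabla_j$ commutes with evaluation at $V=1$. It is a left inverse of the right-hand arrow. Its composite with the left-hand arrow is $t^\bullet\iota$.
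\end{proof}

\begin{cor}\label{noalmost}
The modules $H^i(Z_\infty(\sE))$ and $H^i(\Gamma,\sE(A^+_n(R_\infty)))$ have no almost zero elements.
\end{cor}
\begin{proof}
Fix $\chi$. In the monomial basis, the action of $\Theta_n$ on $B_n\{P_\chi\}$ involves only $\Sigma_n$, $w$ and one root of $\varpi$. The operators $\nabla_j$, $\gamma_j$ and $t^\bullet\iota$ involve finitely many further elements of $B_n$. So each of the complexes $Z_0(\sE)$ and $\Kos(F_\chi;\gamma-1)$ has the form $B_n\otimes_{B'}L$, with $B'$ as in Lemma \ref{descent}. Its cohomology is $B_n\otimes_{B'}H^\ast(L)$, which has no almost zero elements by that lemma.
\end{proof}

\subsection{The upper bound}
\begin{thm}\label{upper}
For every quasi-coherent crystal $\sE$ and every $i\geq-1$, the module $H^i(Z(\sE))$ is killed by $t^{\min(i+1,d)}x(m)$.
\end{thm}
\begin{proof}
\underline{Step 1:} We treat $Z_0(\sE)$. Write $x=x(m)$. An $i$-cocycle is a pair $(y,y')\in\Kos^{i+1}(E_B)\oplus\Kos^i(F_0)$ with $\nabla y=0$ and $t^{i+1}\iota y+t\nabla y'=0$. With $\iota'$ as in Lemma \ref{conductor}, the coboundary of $(t\iota'y',0)$ is
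\[ (-t\nabla\iota'y',\ t^{i+1}\iota\iota'y')=t^{i+1}x\cdot(y,y'). \]
If $i=d$, then $y=0$, and $t^dx\cdot(0,y')$ is the coboundary of $(\iota'y',0)$.

\underline{Step 2:} Weights $\chi\neq0$ exist only if $d\geq1$, and they contribute only in degrees $i\geq0$. So Lemma \ref{nonint} and Proposition \ref{model} give the assertion for $Z_\infty(\sE)$.

\underline{Step 3:} If $d\geq1$ and $i\geq0$, our element lies in $tB_n\subset\fa B_n$. We conclude by Proposition \ref{purity}, Corollary \ref{noalmost} and Lemma \ref{exact}. The same results show that $H^0(\Gamma,\sE(A_n^+(R_\infty)))\to H^0(\Delta,\sE(A_n^+))$ is injective, so $H^{-1}(Z(\sE))=H^{-1}(Z_\infty(\sE))$. Finally, if $d=0$, then $Y$ is a finite set of geometric points and $Z(\sE)\cong Z_\infty(\sE)$.
\end{proof}

\subsection{The exact annihilators}
\subsubsection{}
For $b\in G$ let $\sO(b)$ be the crystal with $E=\cR_n$ and $\nabla_j=\partial_j-b_j$. This connection is quasi-nilpotent because the $b_j$ are integers. If $R=O$, then by \eqref{diag} the complex $Z_0(\sO(b))$ is the direct sum, over the basis elements $z^a$ of $B_n\{P\}$, of the cones $Z(a)$ of
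\[ t^\bullet\varpi^{\delta(a)}:\Kos\bigl(B_n;(a_j-b_j)_j\bigr)\to\Kos\bigl(B_n;(t(a_j-b_j))_j\bigr). \]

\begin{lemma}\label{toric}
Let $c\in B_n$.
\begin{enumerate}[(i)]
\item Whether $c$ kills $H^i(Z_0(\sO(b)))$ can be checked Zariski locally on the special fibre. It does so if it kills every $H^i(Z(a))$.
\item Suppose that $c$ kills $H^i(Z(\sO(b)))$. Let $v$ be a vertical form occurring in $R$, and let $a\in G$ satisfy $0\leq v(a)<v(\rho)$. Then $c$ kills $H^i(Z(a))$, formed with $\delta(a)=v(a)/v(\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Let $\Theta'\subset\Theta_n$ be the image of $W_n(k)[p^nP]$. It is killed by the $\partial_j$, and $\Spec(\Theta_n)\to\Spec(\Theta')$ is a universal homeomorphism. Hence $\cR_n=\cR'\otimes_{\Theta'}\Theta_n$ for an \'etale $\Theta'$-algebra $\cR'$, on which the $\partial_j$ vanish. So $Z_0(\sO(b))$ is obtained from the corresponding complex for $O$ by the flat base change $\Theta'\to\cR'$. Both assertions follow.

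(ii): By Lemma \ref{exact} and Corollary \ref{noalmost}, $c$ kills $H^i(Z_0(\sO(b)))$. By (i) we may localize and assume that $P=\{v\geq0\}$, with $\cR_n\neq0$. In the argument above we may now take $\Theta'=W_n(k)[p^n\ker v]$. The group $p^n\ker v$ permutes the basis elements $z^a$ freely, without changing $Z(a)$. Therefore $Z_0(\sO(b))$ is the sum over the orbits of the complexes $\cR'\otimes_{W_n(k)}Z(a)$. As $\cR'$ is a non-zero free $W_n(k)$-module, we are done.
\end{proof}

\begin{thm}\label{sharp}
There is $b\in G$ such that the annihilator of $H^i(Z(\sO(b)))$ is $t^{\min(i+1,d)}x(m)B_n$ for all $-1\leq i\leq d$. If $p\nmid m$, then $b$ can be chosen with $\sO(b)=\sO$.
\end{thm}
\begin{proof}
Choose $v$ occurring in $R$ with $v(\rho)=m$, and $b$ with $v(b)=m-1$. If $p\nmid m$ we can take $b\in p^nG+\Z\rho$, and then $\sO(b)=\sO$. Apply Lemma \ref{toric} (ii) with $a=b$. Both Koszul complexes have zero differential. So $H^i(Z(b))$ has the direct summand $B_n[t^{i+1}x(m)]$ for $-1\leq i<d$, and $H^d(Z(b))=B_n/t^dx(m)$. By Lemma \ref{double} the annihilator of the former is $t^{i+1}x(m)B_n$. This gives one inclusion, and Theorem \ref{upper} gives the other.
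\end{proof}

\begin{thm}\label{constant}
If $d\geq1$, the annihilator of $H^\ast(Z(\sO))$ is $J:=\bigcap_{r=0}^n(p^rt,\,t^dx(m_r))$.
\end{thm}
\begin{proof}
Given $r$, choose $v$ occurring in $R$ with $v(\rho)/\gcd(v(\rho),p^r)=m_r$. Choose $a\in p^rG+\Z\rho$ with $v(a)=v(\rho)-\gcd(v(\rho),p^r)$. Then $H^d(Z(a))=B_n/(ta_1,\dots,ta_d,t^dx(m_r))$, and $p^r$ divides each $a_j$. By Lemma \ref{toric} (ii) the annihilator lies in $J$.

Conversely, $J\subset tB_n$. As in Steps 2 and 3 of Theorem \ref{upper}, it suffices to show that $J$ kills $H^\ast(Z_0(\sO))$. By Lemma \ref{toric} (i) we may assume that all vertical forms occur in $R$, and consider a single $Z(a)$. Let $r\leq n$ be maximal such that $p^r$ divides all the $a_j$. Then $a\in p^rG+\Z\rho$, because $G'/\Z\rho$ has order prime to $p$. So $\gcd(v(\rho),p^r)$ divides $v(a)$ for every vertical $v$, whence $\delta(a)\leq1-1/m_r$. By Step 1 of Theorem \ref{upper}, $t^dx(m_r)$ kills $H^\ast(Z(a))$.

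Next choose integers $c_j$ with $\sum c_ja_j\equiv p^r\bmod p^n$, and let $h$ be contraction with $(c_j)$. Then $th$ is a null-homotopy of $p^rt$ on the source of $t^\bullet\varpi^{\delta(a)}$, and $h$ is one on the target. They commute with $t^\bullet\varpi^{\delta(a)}$, so $p^rt$ is null-homotopic on $Z(a)$. Thus $J$ kills $H^\ast(Z(a))$.
\end{proof}

\begin{cor}\label{criterion}
Let $d\geq1$. Some power of $t$ kills $H^\ast(Z(\sO))$ for all $n$ if and only if every multiplicity of the special fibre is a power of $p$.
\end{cor}
\begin{proof}
If all multiplicities divide $p^s$, then $m_r=1$ for $r\geq s$. Since $t^{p-1}\in pB$, we get $t^{\max(d,\,1+s(p-1))}\in J$ for all $n$.

Otherwise $m_n\geq2$ for all $n$. If $t^N\in J$ for all $n$, then $t^N\in\varpi^{1/2}B+p^nB$ for all $n$. Apply the $s$th power of the Frobenius. As $\varpi^e$ has divided powers, we find that $\lfloor p^s/(2e)\rfloor!$ divides $p^{sN}t^N$ for all $s$. This is absurd, because $B$ is $p$-torsion free and $p$-adically separated and $t^N\neq0$.
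\end{proof}

\section{The global comparison}
The homotopies of \S 3 depend on the chart. In this section we replace them by a canonical construction, which requires passing to the limit over $n$.

\subsection{Galois cohomology of $M^+$}
\subsubsection{}\label{residue}
Let $Q$ be a derived $p$-complete complex of $\Ainf$-modules such that $Q\otimes^L\F_p$ is almost acyclic. Then $Q\to Q\hat\otimes^L_{\Ainf}W(\bar k)$ is a quasi-isomorphism, as one checks modulo $p$. So $Q$ comes from a complex of $W(\bar k)$-modules, and in particular from a complex of $\Ainf/\nu$-modules.

Put $C_\infty:=C^\bullet(\Gamma,\Ainf(R_\infty))$ and $C:=C^\bullet(\Delta,\Ainf(\bar R))$, for the $(p,\xi)$-adic topology. Their terms are $(p,\nu)$-adically complete and $(p,\nu)$ is regular on them. Hence they are topologically free over $\Z_p[[\nu]]$.

\begin{lemma}\label{split}
The map $C_\infty\to C$ has a left inverse in the derived category of $\Z_p[[\nu]]$-modules.
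\end{lemma}
\begin{proof}
\underline{Step 1:} We claim that $H^i:=H^i(C_\infty/\nu)$ is $p$-complete and $p$-torsion free, and that $H^i/p$ has no almost zero elements.

Let $D=\Ainf/(p^n,\nu)$. By the proof of Lemma \ref{rings}, the ring $\Ainf(R_\infty)/(p^n,\nu)$ is the base change to $D\{P_\infty\}$ of the \'etale $D\{P_0\}$-algebra determined by $R$. The group $\Gamma$ acts trivially on the latter. So this ring is a direct sum of flat $D$-modules $L_\chi$, on which $\gamma_j$ acts by $q^{\chi_j}$. By \ref{constants}, one of the elements $\nu,q^{\chi_1}-1,\dots,q^{\chi_d}-1$ divides all the others. Call it $c$. Both $c$ and $\nu/c$ are non-zero-divisors in $\Ainf/p^n$. Hence $H^i(\Gamma,L_\chi)$ is a direct sum of copies of $L_\chi/c$, compatibly with change of $n$. These modules are flat over $\Z/p^n$. For $n=1$ the module $L_\chi$ is free over $D$, since it comes from a flat module over an artinian subring. The claim follows.

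\underline{Step 2:} Let $Q$ be the cone of $C_\infty\to C$. By Proposition \ref{purity} and passage to the limit, \ref{residue} applies to it. We have $R\Hom_{\Ainf}(\Ainf/\nu,C_\infty[1])=C_\infty/\nu$. So by adjunction the boundary map $Q\to C_\infty[1]$ factors through an $\Ainf/\nu$-linear morphism $f:Q\to C_\infty/\nu$. It suffices to show that $f$ is zero in the derived category of $\Z_p=\Z_p[[\nu]]/\nu$.

In that category $C_\infty/\nu\cong\bigoplus_iH^i[-i]$. By Step 1, $H^i=R\Hom(\Q_p/\Z_p,H^i\otimes\Q_p/\Z_p)$, and $H^i\otimes\Q_p/\Z_p$ is an injective $\Z_p$-module. So $f$ is zero as soon as the induced maps
\[ H^i(Q\otimes^L\Q_p/\Z_p)\to H^i\otimes\Q_p/\Z_p \]
are zero. These maps are $\Ainf$-linear. Their source is almost zero, and by Step 1 their target has no almost zero elements.
\end{proof}

\begin{thm}\label{acyclic}
We have $H^0(\Delta,M^+)=\tilde\cR:=\varprojlim_n\tilde\cR_n$, and $t\cdot H^i(\Delta,M^+)=0$ for all $i>0$.
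\end{thm}
\begin{proof}
Put $\cK:=C^\bullet(\Delta,M^+)$ and $\cK_\infty:=C^\bullet(\Gamma,M^+(R_\infty))$.

\underline{Step 1:} Let $\mathcal P$ be the $p$-completed DP-hull of $\Z_p[[\nu]][w,V_1,\dots,V_d]$ for the ideal $(\xi,w-1,V_j-1)$. By Lemma \ref{rings} and flat base change for DP-hulls, $\cK=C\hat\otimes_{\Z_p[[\nu]]}\mathcal P$ as graded modules. In particular the terms of $\cK$ embed in products of copies of the domain $\Acr$, so they are $t$-torsion free.

An element of $\Delta$ with image $(c_j)\in\Gamma$ acts on $\mathcal P$ by $\exp(-t\sum c_j\theta_j)$. This is the identity plus $t$ times an operator which depends continuously on $(c_j)$. So $\cK/t=(C\hat\otimes\mathcal P)/t$ as \emph{complexes}. The same holds for $\cK_\infty$. By Lemma \ref{split}, the maps $H^i(\cK_\infty/t)\to H^i(\cK/t)$ are injective.

\underline{Step 2:} We prove the theorem for $\cK_\infty$, using \ref{weights} with $\sE=\sO$ and passing to the limit. On the part with $\chi\neq0$ the element $t$ is null-homotopic by Lemma \ref{nonint}. This part has no $H^0$, by torsion freeness. The part with $\chi=0$ is isomorphic to $\Kos(\tilde\cR\langle V-1\rangle^\wedge;t\psi)$. The automorphism $V^\nabla$ of $\tilde\cR\langle V-1\rangle^\wedge$ satisfies $\psi_jV^\nabla=-V^\nabla\theta_j$. So by the Poincar\'e lemma the Koszul complex of $\psi$ is a resolution of $V^\nabla\tilde\cR\cong\tilde\cR$. Replacing $\psi$ by $t\psi$ leaves the cocycles unchanged and multiplies the coboundaries by $t$.

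\underline{Step 3:} By Proposition \ref{purity} and \ref{residue}, $t$ kills the cohomology of the cone of $\cK_\infty\to\cK$. So if $y\in H^i(\cK)$, then $ty$ is the image of some $y'\in H^i(\cK_\infty)$. The class $y'$ dies in $H^i(\cK/t)$, hence in $H^i(\cK_\infty/t)$ by Step 1. Thus $y'\in tH^i(\cK_\infty)$. For $i>0$ this gives $ty=0$. For $i=0$ it gives $H^0(\cK)=H^0(\cK_\infty)$, by torsion freeness.
\end{proof}

\begin{lemma}\label{cd}
If $R$ is henselian along $p$, then $H^i(\Delta,M^+)=0$ for $i>d$.
\end{lemma}
\begin{proof}
Let $\bar Y=\Spec(\bar R[1/p][1/P])$ be a universal covering, and let $j:\bar Y\to\Spec(\bar R[1/p])$ be the inclusion. The ring $\bar R[1/p]$ is ind-\'etale over $\bar K\{P_\infty\}$. Each component of the spectrum of the latter is a limit of toric varieties along the power maps. For the inclusion of the torus in a toric variety, the stalks of $R^ij_\ast\F_p$ are exterior powers of character groups modulo $p$ (see \cite[\S\S 5, 7]{Il}). For $i>0$ they are killed by the $p$th power map. So in the limit $Rj_\ast\F_p=\F_p$.

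The ring $\bar R$ is henselian along $p$. By the Fujiwara--Gabber theorem \cite[Thm.~6.11]{BM}, the groups $H^i(\bar R[1/p],\F_p)$ do not change when $\bar R$ is replaced by its completion. For a perfectoid ring $S$ one has $H^i(S[1/p],\F_p)=0$ for $i\geq2$ \cite[Thm.~11.1]{BS}. As $\bar Y$ is simply connected, we get $H^i(\bar Y,\F_p)=0$ for all $i>0$.

It follows that $H^i(\Delta,N)=H^i(Y,N)$ for every discrete $\F_p$-linear representation $N$ of $\Delta$. This vanishes for $i>d$ by Artin's theorem, since $Y$ is a limit of affine $\bar K$-varieties of dimension $d$. Take $N=M_1^+$. Then for $i>d$ the derived $p$-complete module $H^i(\Delta,M^+)$ is $p$-divisible, hence zero.
\end{proof}

\subsection{Glueing}
\subsubsection{}
Let $X$ and $\sE$ be as in Theorem \ref{mainglobal}. To each small affine $U$, \'etale over $X$, we apply the preceding constructions, with $R$ the ring of the henselization $U^h$ of $U$ along $p$.

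We choose the base points as follows. Take the strict localizations of the normalization of $X\otimes\bar K^+$ at the generic points of its special fibre, and fix a geometric generic point of each. These schemes have finitely many $X$-morphisms to $U$, and each of them factors uniquely through $U^h$. The resulting points meet all the components of $Y$, because $U^h$ is henselian. So we get a groupoid $\Delta_U$ which is functorial in $U$.

We define $R\Gamma(\mathscr X,\sE(A_n^+))$ as the cohomology of the complex of \'etale sheaves on the special fibre associated with $U\mapsto C^\bullet(\Delta_U,\sE(A_n^+))$. Its stalks are the Galois cohomology of the strict localizations of $X$, as in Faltings' construction.

\subsubsection{}
By a \emph{$p$-adic crystal} on $U$ we mean a compatible system of quasi-coherent crystals on the sites $(U_1|\Sigma_r)_{\lc}$, $r\geq1$, whose limit on $\cR$ is $p$-torsion free. This is the same as a complete $p$-torsion free $\cR$-module with an integrable connection which is quasi-nilpotent modulo each $p^r$. The kernel of a map of such modules is again one, because it is closed and remains a submodule modulo $p^r$.

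By \cite[Prop.~1.1]{Lo}, $M^+$ is the value on $\cR$ of a canonical $p$-adic crystal, namely the direct image of $\sO$ from $\bar R/p$. So $\cK_U:=C^\bullet(\Delta_U,M^+)$ is a complex of $p$-adic crystals with an action of $B$. An \'etale map $U'\to U$ induces $\cK_U|_{U'}\to\cK_{U'}$. The crystals $\mathcal B_U:=B\hat\otimes_\Sigma\sO$ form a second such family, which maps to the first.

Let $\mathcal F=(\mathcal F_U)$ be any such family of complexes, uniformly bounded below. Using functorial resolutions, we define $\Phi(\mathcal F)$ as the cohomology of the complex of sheaves associated with
\[ U\mapsto R\Gamma_{\lc}(U_1|\Sigma_n,\sE\otimes\mathcal F_U/p^n). \]
By \cite[6.4]{Ka1} this last complex is computed by $E\otimes\mathcal F_U(\cR)\otimes\omega^\bullet$. The functor $\Phi$ commutes with cones. Since $E$ is flat over $\cR_n$ and the terms of $\mathcal F_U(\cR)$ are $p$-torsion free, $\Phi$ preserves quasi-isomorphisms. For the same reason, if all $\mathcal F_U(\cR)$ have cohomology in degrees $>j$, then $\Phi(\mathcal F)$ has cohomology in degrees $\geq j$.

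By \ref{taylor} we have $\Phi(\cK)=R\Gamma(\mathscr X,\sE(A_n^+))$. The global morphism $\alpha$ is $\Phi(\mathcal B)\to\Phi(\cK)$.

\begin{thm}\label{global}
There is a canonical morphism $\beta:\Phi(\cK)\to\Phi(\mathcal B)$ with $\alpha\beta=t^dx(m)$ and $\beta\alpha=t^dx(m)$. For $i\geq-1$ the $i$th cohomology of the cone of $\alpha$ is killed by $t^{\min(i+1,d)}x(m)$.
\end{thm}
\begin{proof}
Let $\mathcal H_U:=H^0(\cK_U)$. By Theorem \ref{acyclic}, the map $\mathcal B_U\to\mathcal H_U$ is $\iota$ in any chart. The module $B\hat\otimes_\Sigma\cR$ is topologically free over $\Acr$, since $\cR$ comes from a flat lift over $W(k)[[u]]$. So it has no $x(m)$-torsion, and $\iota$ is injective by Lemma \ref{conductor}. Therefore $\iota'$ is determined by $\iota\iota'=x(m)$. In particular it is independent of the chart and functorial in $U$.

Fix $0\leq j\leq d$ and let $\mathcal L:=\tau_{\leq j}\cK$. Define a subcomplex $\eta\mathcal L\subset\mathcal L$ by
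\[ (\eta\mathcal L)^i:=\{y\in t^i\mathcal L^i:\ dy\in t^{i+1}\mathcal L^{i+1}\}. \]
This term is isomorphic to the kernel of $(d,-t):\mathcal L^i\oplus\mathcal L^{i+1}\to\mathcal L^{i+1}$. So $\eta\mathcal L$ is a family of complexes of $p$-adic crystals. We have $H^i(\eta\mathcal L)\cong H^i(\mathcal L)/H^i(\mathcal L)[t]$ by \cite[Lemma 6.4]{BMS}. By Theorem \ref{acyclic}, the middle arrow of
\[ \mathcal B\xrightarrow{\ \iota\ }\mathcal H\longrightarrow\eta\mathcal L\longrightarrow\mathcal L \]
is therefore a quasi-isomorphism. The first arrow has the inverse $\iota'$ up to $x(m)$. The last has the inverse $t^j:\mathcal L\to\eta\mathcal L$ up to $t^j$. These inverses are maps of complexes. So $x(m)$ and $t^j$ are null-homotopic on the respective cones, functorially in $U$. It follows that $t^jx(m)$ kills the cohomology of the cone of $\Phi(\mathcal B)\to\Phi(\mathcal L)$.

For $j=d$ the map $\mathcal L\to\cK$ is a quasi-isomorphism, by Lemma \ref{cd}. This gives the bound $t^dx(m)$ in all degrees, and we take for $\beta$ the composite
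\[ \Phi(\cK)\xleftarrow{\ \sim\ }\Phi(\mathcal L)\xrightarrow{\ t^d\ }\Phi(\eta\mathcal L)\xleftarrow{\ \sim\ }\Phi(\mathcal H)\xrightarrow{\ \iota'\ }\Phi(\mathcal B). \]
If $i+1<d$, take $j=i+1$. The cone of $\Phi(\mathcal L)\to\Phi(\cK)$ then has cohomology in degrees $\geq i+1$. So the cones of $\alpha$ and of $\Phi(\mathcal B)\to\Phi(\mathcal L)$ have the same $H^i$.
\end{proof}

\section{Appendix: commutative algebra of $B_n$}
Write $\mathcal O^\flat:=(\bar K^+)^\flat$. It is the completion of the union of the finite normal extensions of $k[[\underline\pi]]$. Put $\Sigma':=W_n(k)[\varpi]\langle\varpi^e,w-1\rangle$, which is a $\Sigma_n$-algebra by $u=w\varpi$. The kernel of $W_n(\mathcal O^\flat)\to\bar K^+/p$ is $(p,\varpi^e)$. So flat base change for DP-hulls gives
\[ B_n=W_n(\mathcal O^\flat)\otimes_{W_n(k)[\varpi]}\Sigma'. \]

\begin{lemma}\label{descent}
Every finite subset of $B_n$ lies in a $\Sigma'$-subalgebra $B'$ such that $B_n$ is flat over $B'$ and, for every $B'$-module $H$, the module $B_n\otimes_{B'}H$ has no almost zero elements.
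\end{lemma}
\begin{proof}
Choose $N\geq1$ with $\varpi^N=0$ in $\Sigma'$, and put $A':=W_n(\mathcal O^\flat)/\varpi^N$. The given subset is expressed using $\Sigma'$ and finitely many Teichm\"uller elements $[c]\in A'$, among which we include $\varpi$. By continuity of the Teichm\"uller map we may assume that each $c$ lies in one finite extension of $k[[\underline\pi]]$. We write this extension as $k'[[y^{p^n}]]$.

The subring $W_n(k')[[\,[y]\,]]\subset W_n(\mathcal O^\flat)$ contains each $[c]$, as the $p^n$th power of a lift of $c^{1/p^n}$. The inclusion is faithfully flat, because it is so modulo $p$ and both rings are flat over $\Z/p^n$. Let $D$ be the quotient of this subring by $\varpi^N$. It is an artinian local subring of $A'$ over which $A'$ is flat.

Take $B':=D\otimes_{W_n(k)[\varpi]}\Sigma'$. Then $B_n\otimes_{B'}H=A'\otimes_DH$. Since $H$ is the union of its $D$-submodules of finite length, this is an increasing union of successive extensions of $A'\otimes_Dk'=\mathcal O^\flat/(y)$.
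\end{proof}

\begin{lemma}\label{double}
For every $b\in B_n$ the annihilator of $B_n[b]$ is $bB_n$.
\end{lemma}
\begin{proof}
We have $B_1\cong(\mathcal O^\flat/\underline\pi^{ep})[y_1,y_2,\dots]/(y_1^p,y_2^p,\dots)$. So every finite subset of $B_1$ lies in an artinian Gorenstein subring over which $B_1$ is flat. Hence $B_1$ is coherent, and $\Ext^1_{B_1}(H,B_1)=0$ for every finitely presented $B_1$-module $H$.

The ring $B_n$ is flat over $\Z/p^n$. So it is a successive extension of copies of $B_1$, hence coherent, and $R\Hom_{B_n}(B_1,B_n)\cong B_1$. Thus $\Ext^1_{B_n}(H,B_n)=0$ for $H$ as above. By coherence, the graded pieces of the $p$-adic filtration of $B_n/b$ are such modules. Therefore $\Ext^1_{B_n}(B_n/b,B_n)=0$.

If $c$ kills $B_n[b]$, then $b\mapsto c$ defines a linear map $bB_n\to B_n$. It extends to $B_n$, so $c\in bB_n$. The other inclusion is clear.
\end{proof}

\end{document}
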